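\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\square$\par\medskip}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}^{3}}
\newcommand{\Zs}{\mathbb{Z}_{\ast}^{3}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FS}{\psi_{\mathrm{FS}}}
\newcommand{\EFS}{E_{\mathrm{FS}}}
\newcommand{\Ebos}{E_{\mathrm{corr,bos}}}
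\newcommand{\Eex}{E_{\mathrm{corr,ex}}}
\newcommand{\Hk}{H_{\mathrm{kin}}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A Short Proof of the Correlation Energy Lower Bound\\ for the Mean-Field Electron Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the operator lower bound of Christiansen, Hainzl and Nam for fermions on a torus with a Coulomb-type interaction, and of the accompanying a priori bound on the kinetic energy. It consists of one completion of the square and a Hardy inequality at the Fermi surface. The argument also strengthens the theorem. It covers the couplings $k_F^{-\beta}$ with $\beta>\frac12$ instead of $\beta>\frac{11}{12}$, and at $\beta=1$ it reduces the error in the Gell-Mann--Brueckner formula from $O(k_F^{5/6+\epsilon})$ to $O(k_F^{1/2+\epsilon})$.
\end{abstract}

\tableofcontents

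\section{Introduction}

The ground state energy of an electron gas lies below the energy of the filled Fermi sea. The difference, called the \emph{correlation energy}, has been studied since Wigner \cite{Wigner}. Following Macke \cite{Macke} and the random phase approximation of Bohm and Pines \cite{BP}, Gell-Mann and Brueckner \cite{GB} predicted that at high density $\rho$ it behaves as $c_1\rho\log\rho+c_2\rho$. Their formula has two parts. One is a sum of ring diagrams, which Sawada \cite{Sawada} interpreted as the energy of bosonic particle--hole pairs. The other is a second order exchange term.

\medskip
Most rigorous work concerns the \emph{mean-field regime}, in which the fermions live on a fixed torus and the interaction is multiplied by the inverse Fermi momentum $k_F^{-1}$. After the second order result of Hainzl, Porta and Rexze \cite{HPR}, the ring contribution was derived for regular potentials in \cite{BNPSS20,BNPSS21,BPSS,CHNa}. For the Coulomb potential, Christiansen, Hainzl and Nam obtained both parts of the formula, as an upper bound in \cite{CHNb} and as a lower bound in \cite{CHN}.

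\medskip
There has since been progress in the thermodynamic limit. Benedikter, Lill, Porta and Schlein \cite{BLPS} proved an upper bound for regular potentials, and a recent preprint of Chen, Ma and Zhao \cite{CMZ} gives two-sided asymptotics for jellium. The theorem of \cite{CMZ} concerns a different limit and has no rate. For the quantitative operator inequality of \cite{CHN} we know of no proof other than the original one.

\medskip
\noindent\textbf{Present work.}
We prove the main theorem of \cite{CHN} by a much shorter argument. We keep the basic idea of that paper, which is to add cubic corrections to the fermionic operators and complete the square. There the square contains three kinds of corrections and leaves twelve families of error terms, and large momentum transfers need an analysis of their own. Two changes remove most of this work.

First, we use a single correction, built from weighted versions of the full density operator. Its bosonizable and non-bosonizable parts are handled together, at all momentum transfers. The resulting anticommutator has three error terms. Two obey the same bound, and the third is the exchange energy up to a diagonal remainder. Second, we prove a Hardy inequality for the kinetic energy measured from the Fermi surface. It controls the sums over momentum transfers in these terms and in the remaining quartic term.

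No lemma from the papers above is used in the proof. Its only arithmetic input is the classical bound on the number of lattice points on a circle.

\subsection{Main Result}

Let $k_F\ge2$, $B_F=\{p\in\Z:|p|\le k_F\}$ and $N=|B_F|$. On the torus $\mathbb{T}^3=[0,2\pi]^3$ we study
\begin{equation}
H_N=\Hk+k_F^{-\beta}\sum_{1\le i<j\le N}V(x_i-x_j),\qquad \Hk=-\sum_{i=1}^N\Delta_i,
\end{equation}
with domain $D(H_N)=D(\Hk)\subset\bigwedge^NL^2(\mathbb{T}^3)$. Here $V(x)=(2\pi)^{-3}\sum_{k\in\Zs}\hat V_ke^{ik\cdot x}$ and $\Zs=\Z\setminus\{0\}$. The class of potentials is that of \cite{CHN}.

\begin{assumption}\label{ass}
$\hat V_k$ is a non-increasing function of $|k|$, and $0\le\hat V_k\le C_V|k|^{-2}$ for all $k\in\Zs$.
\end{assumption}

Let $\FS$ be the Slater determinant of the plane waves $(2\pi)^{-3/2}e^{ip\cdot x}$ with $p\in B_F$, and put
\[
\EFS=\langle\FS,H_N\FS\rangle,\qquad \Hk'=\Hk-\langle\FS,\Hk\FS\rangle .
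\]
For $k\in\Zs$ let $L_k=\{p\in\Z:|p-k|\le k_F<|p|\}$ and $\lambda_{k,p}=\frac12(|p|^2-|p-k|^2)$. We abbreviate
\begin{equation}
\kappa=k_F^{-\beta},\qquad g_k=\frac{\kappa\hat V_k}{2(2\pi)^3},\qquad g_0=0,\qquad
\chi_k(\omega)=\sum_{p\in L_k}\frac{\lambda_{k,p}}{\lambda_{k,p}^2+\omega^2}.
\end{equation}
With $F(x)=\log(1+x)-x$, the two parts of the correlation energy are
\begin{equation}
\Ebos=\frac1\pi\sum_{k\in\Zs}\int_0^\infty F\bigl(2g_k\chi_k(\omega)\bigr)\,d\omega,\qquad
\Eex=\sum_{k\in\Zs}\sum_{p,q\in L_k}\frac{g_k\,g_{p+q-k}}{\lambda_{k,p}+\lambda_{k,q}} .
\end{equation}

\begin{thm}[Operator bound and kinetic energy bound]\label{thm:main}
Let $\frac12<\beta\le1$, let $V$ satisfy Assumption \ref{ass} and let $\epsilon>0$. Then
\begin{equation}\label{eq:main}
H_N\ge\EFS+\Ebos+\Eex-C_{V,\epsilon}\,k_F^{\frac12-\beta+\epsilon}\bigl(\Hk'+k_F^{3-2\beta}\bigr).
\end{equation}
If $k_F$ is large enough, then every normalized $\Psi\in D(H_N)$ with $\langle\Psi,H_N\Psi\rangle\le\EFS$ satisfies
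\begin{equation}\label{eq:apriori}
\langle\Psi,\Hk'\Psi\rangle\le C_{V,\epsilon}\,k_F^{3-2\beta+\epsilon}.
\end{equation}
The constant $C_{V,\epsilon}$ depends only on $C_V$ and $\epsilon$.
\end{thm}

Together the two bounds give
\begin{equation}\label{eq:gs}
\inf\sigma(H_N)\ge\EFS+\Ebos+\Eex-O\bigl(k_F^{\frac72-3\beta+\epsilon}\bigr).
\end{equation}
We add two remarks.

\medskip
{\bf 1.} Theorem \ref{thm:main} contains \cite[Theorem 1.2]{CHN}. That theorem asserts, for $\frac{11}{12}<\beta\le1$, the bound \eqref{eq:apriori} and the bound \eqref{eq:main} with the error $C_{V,\epsilon}k_F^{-1/6+2(1-\beta)+\epsilon}(\Hk'+k_F)$. Since $\Hk'\ge0$, we have for all $\frac23\le\beta\le1$
\[
k_F^{\frac12-\beta}\bigl(\Hk'+k_F^{3-2\beta}\bigr)\le k_F^{-\frac16}\,k_F^{2(1-\beta)}\bigl(\Hk'+k_F\bigr).
\]

{\bf 2.} For $\beta=1$, \cite[Theorem 1.1]{CHNb} states that $\inf\sigma(H_N)$ exceeds $\EFS+\Ebos+\Eex$ by at most $C(\sum_k\hat V_k^2\min\{|k|,k_F\})^{1/2}$ as $k_F\to\infty$, where $C$ depends only on $\sum_k\hat V_k^2$. Under Assumption \ref{ass} this is $O(\sqrt{\log k_F})$. Combined with \eqref{eq:gs} it yields:

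\begin{cor}[Mean-field correlation energy]
If $\beta=1$ and $V$ satisfies Assumption \ref{ass}, then for every $\epsilon>0$
\[
\inf\sigma(H_N)=\EFS+\Ebos+\Eex+O(k_F^{1/2+\epsilon}),\qquad k_F\to\infty .
\]
\end{cor}

\subsection{Outline of the Proof}

\subsubsection*{Conventions}

Constants $C$ depend only on $C_V$. We write $\alpha\lesssim\alpha'$ if $\alpha\le C_{V,\epsilon}k_F^{\epsilon}\alpha'$ for every $\epsilon>0$. For operators, $|Z|^2=Z^*Z$ and $\re Z=\frac12(Z+Z^*)$. We often use $N\le Ck_F^3$ and $0\le g_k=g_{-k}\le C\kappa(1+|k|)^{-2}$.

Until Section \ref{sec:conclusion} we assume that $\hat V$ has finite support. No constant will depend on the support. All operators act on the span $\cD$ of the plane wave Slater determinants in Fock space, and they leave $\cD$ invariant. The $N$-particle part of $\cD$ is denoted by $\cD_N$.

\subsubsection*{Particles and Holes}

Let $c_p^*$ and $c_p$ create and annihilate the plane wave with momentum $p$. Put
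\[
(\sigma_p,a_p)=\begin{cases}(+1,\,c_p)&p\notin B_F,\\(-1,\,c_p^*)&p\in B_F,\end{cases}
\qquad n_p=a_p^*a_p,\qquad\cN=\sum_pn_p .
\]
The $a_p$ obey the canonical anticommutation relations, and $\FS$ is their vacuum. We write $p\sim q$ if $\sigma_p=\sigma_q$. Define
\begin{equation}
\zeta=\lfloor k_F^2\rfloor+\tfrac12,\qquad e_p=\bigl||p|^2-\zeta\bigr|\ge\tfrac12,\qquad T=\sum_pe_pn_p .
\end{equation}
Then $\cN\le2T$, and $2\lambda_{k,p}=e_p+e_{p-k}$ for $p\in L_k$. On $\cD_N$ we have $\sum_p\sigma_pn_p=0$, and therefore $\Hk'=\sum_p\sigma_p|p|^2n_p=T$.

Let $\rho_k=\sum_qc_{q-k}^*c_q$. The interaction equals $\sum_kg_k(\rho_k^*\rho_k-N)$, and $\|\rho_k\FS\|^2=|L_k|$. Hence
\begin{equation}\label{eq:H}
H_N=\EFS+T+\sum_{k\in\Zs}g_k\bigl(\rho_k^*\rho_k-|L_k|\bigr)\qquad\text{on }\cD_N .
\end{equation}
Sorting the terms of $\rho_k$ by the signs $\sigma_q$ and $\sigma_{q-k}$ gives
\begin{equation}\label{eq:rho}
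\rho_k=\sum_{q\in L_k}x_{k,q}+D_k,\qquad x_{k,q}=b_{k,q}+b_{-k,-q}^*,\qquad b_{k,q}=c_{q-k}^*c_q,
\end{equation}
where $D_k$ is the sum of the terms with $q\sim q-k$. Note that $x_{k,q}^*=x_{-k,-q}$ and $D_k^*=D_{-k}$.

\subsubsection*{Completing the Square}

We call an operator
\begin{equation}\label{eq:shift}
Z=\sum_{q\in\Z}\phi(q)\,c_{q-k}^*c_q,\qquad|\phi|\le m,
\end{equation}
a \emph{shift by $k$ of size $m$}. To each particle--hole pair $(p,p-k)$ we attach a shift $X_{k,p}$ by $k$ of size $g_k/\lambda_{k,p}$. We choose it so that the last sum in \eqref{eq:H} equals $\Ebos+\cX+\cQ$, where
\begin{equation}\label{eq:cX}
\cX=\sum_{k\in\Zs}\sum_{p\in L_k}2\lambda_{k,p}\bigl(2\re(b_{k,p}^*X_{k,p})+|X_{k,p}|^2\bigr)
\end{equation}
and $\cQ$ commutes with $\cN$. For suitable cubic operators $\tau_r$ one then finds
\[
T+\cX=\sum_re_r\bigl(|a_r+\tau_r|^2+|\tau_r^*|^2\bigr)+\cR .
\]
The second square cancels the terms of degree six in the first.

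This form of the squares and the inclusion of $D_k$ in them come from \cite{CHN}, whose authors credit Brooks \cite{Brooks} for the inspiration. Anticommutators of cubic operators are used in the same way by Hastings \cite{Hastings}, and they go back to Erdahl's representability conditions \cite{Erdahl}. See also \cite{GHNS} for the dilute Fermi gas. The weights of $X_{k,p}$ come from a matrix Riccati equation, a familiar form of the random phase approximation \cite{SHS}. Its solution underlies the Bogolubov kernel of \cite{CHNa,CHNb}, and the same equation is used to complete squares in \cite{CMZ}, for small transfers and with the pairs grouped into energy bins.

\subsubsection*{The Error Terms}

It remains to show that $\cR-\Eex$ and $\cQ$ are almost non-negative. For both we use the Hardy inequality
\[
\sum_{p,q}\frac{f_pf_q}{1+|p-q|}\lesssim\sum_pe_pf_p^2,
\]
mainly with $f_p=\|a_p\Psi\|$. Although $e_p$ can be of order one at the Fermi surface, the inequality loses only a factor $k_F^\epsilon$. The reason is that a cap of radius $R\ge1$ on a lattice sphere of radius at most $2k_F$ contains $\lesssim R$ lattice points, as one sees by slicing it into circles. This slicing argument is standard in the study of toral eigenfunctions \cite{BR}.

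\bigskip
\noindent{\bf Organization of the paper.} Section \ref{sec:fact} contains the factorization. We estimate $\cR$ in Section \ref{sec:R}. In Section \ref{sec:Q} we estimate $\cQ$ and conclude. The appendix proves three auxiliary statements, none of which involves Fock space.

\section{Factorization of the Hamiltonian}\label{sec:fact}

Fix $k\in\Zs$. Let $h_k$ be the diagonal matrix on $\mathbb{R}^{L_k}$ with entries $\lambda_{k,p}$, and let $\one=(1,\dots,1)$. We write $\chi_k=\chi_k(0)=\langle\one,h_k^{-1}\one\rangle$ and define
\begin{equation}\label{eq:kernel}
\begin{gathered}
M_k=h_k^{-\frac12}\Bigl(h_k^{\frac12}\bigl(h_k+2g_k|\one\rangle\langle\one|\bigr)h_k^{\frac12}\Bigr)^{\frac12}h_k^{-\frac12},\qquad K_k=\tfrac12(M_k-1),\\
w_k=\frac{g_k}{1+2g_k\chi_k},\qquad\eta_k=w_kM_kh_k^{-1}\one .
\end{gathered}
\end{equation}
Thus $w_k$ is the statically screened interaction. For $p\in L_k$ put
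\begin{equation}\label{eq:X}
X_{k,p}=\sum_{q\in L_k}K_k(p,q)\,x_{k,q}+\eta_k(p)\,D_k .
\end{equation}
The quantities \eqref{eq:kernel} are invariant under $(k,p,q)\mapsto(-k,-p,-q)$, so $X_{k,p}^*=X_{-k,-p}$.

We also label these operators by the two momenta of the pair, in either order, by setting $Y_{p,p-k}=Y_{p-k,p}=X_{k,p}$. This defines $Y_{r,i}$ whenever $i\not\sim r$. The cubic corrections are
\begin{equation}
\tau_r=\sigma_r\sum_{i\not\sim r}a_i^*\,Y_{r,i},\qquad r\in\Z .
\end{equation}
Since $X_{k,p}=0$ when $g_k=0$, only finitely many $Y_{r,i}$ are non-zero. This section proves the following identity.

\begin{thm}\label{thm:fact}
On $\cD_N$,
\[
H_N=\EFS+\Ebos+\sum_{r\in\Z}e_r\bigl(|a_r+\tau_r|^2+|\tau_r^*|^2\bigr)+\cR+\cQ,
\]
where
\begin{align*}
\cR&=\sum_{r\in\Z}e_r\Bigl(\sum_{i\not\sim r}|Y_{r,i}|^2-\{\tau_r^*,\tau_r\}\Bigr),\\
\cQ&=\sum_{k\in\Zs}\Bigl(w_kD_k^*D_k-\sum_{p\in L_k}2\lambda_{k,p}K_k(p,p)\,(n_p+n_{p-k})\Bigr).
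\end{align*}
\end{thm}

We need the following facts about \eqref{eq:kernel}, which are proved in Appendix \ref{app:kernel}.

\begin{prop}\label{prop:kernel}
For $k\in\Zs$ and $p,q\in L_k$,
\begin{gather}
M_kh_kM_k=h_k+2g_k|\one\rangle\langle\one|,\qquad M_kh_k\eta_k=g_k\one,\qquad2\langle\eta_k,h_k\eta_k\rangle=g_k-w_k,\label{eq:riccati}\\
\frac{w_k}{\lambda_{k,p}+\lambda_{k,q}}\le K_k(p,q)\le\frac{g_k}{\lambda_{k,p}+\lambda_{k,q}},\qquad0\le\eta_k(p)\le\frac{g_k}{\lambda_{k,p}},\label{eq:entries}\\
2\operatorname{tr}(h_kK_k)-g_k|L_k|=\frac1\pi\int_0^\infty F\bigl(2g_k\chi_k(\omega)\bigr)\,d\omega .\label{eq:trace}
\end{gather}
\end{prop}

By \eqref{eq:rho} and \eqref{eq:entries}, $X_{k,p}$ is a shift by $k$ of size $g_k/\lambda_{k,p}$, and its weights are non-negative.

\subsection{The Interaction Terms}

\begin{prop}\label{prop:int}
With $\cX$ as in \eqref{eq:cX}, we have $\sum_kg_k(\rho_k^*\rho_k-|L_k|)=\Ebos+\cX+\cQ$.
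\end{prop}

\begin{pf}
Fix $k$ and drop it from the notation. View $x=(x_{k,p})_p$ and $X=(X_{k,p})_p$ as columns of operators, so that $x+2X=Mx+2\eta D$. Let $S=\sum_px_{k,p}$. By \eqref{eq:riccati},
\begin{align}
2\re(x^*hX)+2X^*hX&=\tfrac12(Mx+2\eta D)^*h(Mx+2\eta D)-\tfrac12x^*hx\nonumber\\
&=gS^*S+2g\re(S^*D)+(g-w)D^*D=g\rho^*\rho-wD^*D .\label{eq:onek}
\end{align}
Now sum over $k$. Substituting $(k,p)\mapsto(-k,-p)$ in the terms with $b_{-k,-p}$ gives
\[
\sum_{k,p}2\lambda_{k,p}\re(x_{k,p}^*X_{k,p})=\sum_{k,p}2\lambda_{k,p}\re\bigl(b_{k,p}^*X_{k,p}+b_{k,p}X_{k,p}^*\bigr),
\]
and $\re(b_{k,p}X_{k,p}^*)=\re(b_{k,p}^*X_{k,p}+[X_{k,p},b_{k,p}^*])$. Every shift \eqref{eq:shift} by $k$ satisfies
\begin{equation}\label{eq:comm}
[Z,b_{k,p}^*]=\phi(p)\,(c_{p-k}^*c_{p-k}-c_p^*c_p)=\phi(p)\,(1-n_p-n_{p-k}),\qquad p\in L_k,
\end{equation}
and $\phi(p)=K_k(p,p)$ for $Z=X_{k,p}$. The sum of \eqref{eq:onek} over $k$ therefore reads
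\[
\sum_kg_k\rho_k^*\rho_k=\cX+\cQ+\sum_k2\operatorname{tr}(h_kK_k).
\]
The claim follows from \eqref{eq:trace}.
\end{pf}

\subsection{The Kinetic Term}

\begin{prop}\label{prop:kin}
We have $T+\cX=\sum_re_r(|a_r+\tau_r|^2+|\tau_r^*|^2)+\cR$.
\end{prop}

\begin{pf}
On the right-hand side the anticommutators cancel, which leaves
\[
T+\sum_r\sum_{i\not\sim r}e_r\bigl(2\re(\sigma_ra_r^*a_i^*Y_{r,i})+|Y_{r,i}|^2\bigr).
\]
Each $(k,p)$ with $p\in L_k$ occurs twice, as $(r,i)=(p,p-k)$ and as $(r,i)=(p-k,p)$. In both cases $\sigma_ra_r^*a_i^*=b_{k,p}^*$ and $Y_{r,i}=X_{k,p}$. The two weights add up to $e_p+e_{p-k}=2\lambda_{k,p}$.
\end{pf}

Inserting Propositions \ref{prop:int} and \ref{prop:kin} in \eqref{eq:H} proves Theorem \ref{thm:fact}.

\section{Estimation of \texorpdfstring{$\cR$}{R}}\label{sec:R}

Throughout this section $\Psi\in\cD_N$ is normalized and $t=\langle\Psi,T\Psi\rangle$. We show that $\cR$ supplies the exchange energy.

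\begin{thm}\label{thm:R}
We have
\[
\Eex-\langle\Psi,\cR\Psi\rangle\lesssim\kappa^2k_F\,t+\kappa^2k_F^2\sqrt t+\kappa^3k_F^3 .
\]
\end{thm}

\subsubsection*{Computation of the Anticommutator}

Fix $r$. Let $i,j$ run over the momenta with $i,j\not\sim r$, and write $Y_i=Y_{r,i}$ and $\gamma_{ij}=[a_i,Y_j]$. From $a_ia_j^*=\delta_{ij}-a_j^*a_i$ we obtain
\[
\sum_i|Y_i|^2-\{\tau_r^*,\tau_r\}=\sum_{i,j}\bigl((a_jY_i)^*(a_iY_j)-a_j^*Y_jY_i^*a_i\bigr).
\]
Insert $a_iY_j=Y_ja_i+\gamma_{ij}$ and $a_jY_i=Y_ia_j+\gamma_{ji}$. This gives $\cR=\cR_1+\cR_2$ with
\begin{equation}\label{eq:R12}
\cR_1=\sum_re_r\sum_{i,j\not\sim r}\bigl(a_j^*[Y_i^*,Y_j]a_i+2\re(\gamma_{ji}^*Y_ja_i)\bigr),\qquad
\cR_2=\sum_re_r\sum_{i,j\not\sim r}\gamma_{ji}^*\gamma_{ij}.
\end{equation}
Here $Y_i$ is a shift by $\sigma_r(r-i)$ of size
\begin{equation}\label{eq:m}
m_{ri}=\frac{2g_{r-i}}{e_r+e_i}.
\end{equation}

\subsection{Kinetic Bounds for Shifts}

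Let $A=\{q\in\Z:|q|\le2k_F\}$, and note that $e_q\ge\frac12|q|^2$ for $q\notin A$. The next lemma is proved in Appendix \ref{app:hardy}. Its first part also appears in \cite{CHN}.

\begin{lem}\label{lem:hardy}
We have $\sum_{q\in A}e_q^{-1}\lesssim k_F$. Moreover, for all $f:\Z\to[0,\infty)$,
\begin{equation}\label{eq:hardy}
\sum_{p,q\in\Z}\frac{f_pf_q}{1+|p-q|}\lesssim\sum_{p\in\Z}e_pf_p^2 .
\end{equation}
\end{lem}

Since $2\lambda_{k,p}\ge e_{p-k}$, the first part gives
\begin{equation}\label{eq:chi}
\chi_k\lesssim k_F,\qquad\sum_k(g_k-w_k)\le2\sum_kg_k^2\chi_k\lesssim\kappa^2k_F .
\end{equation}
It also gives
\begin{equation}\label{eq:N2}
\cN^2\lesssim k_FT\qquad\text{on }\cD_N .
\end{equation}
Indeed, both sides are diagonal in the basis of plane wave determinants. For such a determinant the set $I=\{p:n_p=1\}$ has at most $2N$ elements, so $\sum_Ie_p^{-1}\le\sum_Ae_p^{-1}+Nk_F^{-2}\lesssim k_F$. Now use $|I|^2\le\sum_Ie_p^{-1}\sum_Ie_p$.

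All terms of $\cR_1$ will be handled by the following bound. The kinetic estimate for pair operators in its proof is a variant of one in \cite{HPR}.

\begin{prop}\label{prop:shift}
Let $Z$ be a shift of size $m$ with $\langle\FS,Z\FS\rangle=0$, and let $c^\sharp$ be one of the operators $c_q$ or $c_q^*$. Then
\[
\|Zc^\sharp\Psi\|\lesssim m\,\Theta,\qquad\Theta:=\sqrt{k_Ft}+k_F^{3/2}.
\]
\end{prop}

\begin{pf}
Since $\|c^\sharp\|=1$ and $\|[Z,c^\sharp]\|\le m$, it suffices to bound $\|Z\Psi\|$. Let $Z$ be a shift by $k$. As in \eqref{eq:rho}, write $Z=Z_0+Z_++Z_-^*$, where $Z_0$ collects the terms with $q\sim q-k$ and $Z_\pm$ is a linear combination of the $b_{\pm k,p}$. If $k=0$, then $Z_\pm=0$, and the hypothesis gives $Z_0=\sum_q\sigma_q\phi(q)n_q$.

In all cases $Z_0$ is the second quantization, with respect to the $a_p$, of an operator of norm at most $m$. So $\|Z_0\Psi\|\le m\|\cN\Psi\|\lesssim m\sqrt{k_Ft}$ by \eqref{eq:N2}. Next, $b_{k,p}=-a_pa_{p-k}$ with $p-k\in B_F$, whence
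\[
\|Z_\pm\Psi\|\le m\sum_{q\in B_F}\|a_q\Psi\|\le m\Bigl(\sum_{q\in B_F}e_q^{-1}\Bigr)^{1/2}\sqrt t\lesssim m\sqrt{k_Ft}.
\]
Finally $[Z_-,Z_-^*]\le m^2N$ by \eqref{eq:comm}, so $\|Z_-^*\Psi\|^2\le\|Z_-\Psi\|^2+m^2N$.
\end{pf}

\subsection{Estimation of \texorpdfstring{$\cR_1$}{R1}}

\begin{prop}\label{prop:R1}
We have $|\langle\Psi,\cR_1\Psi\rangle|\lesssim\kappa^2k_Ft+\kappa^2k_F^2\sqrt t$.
\end{prop}

\begin{pf}
Second quantization preserves commutators, so $[Y_i^*,Y_j]$ is a shift by $\sigma_r(i-j)$ of size $2m_{ri}m_{rj}$. Its expectation in $\FS$ vanishes. For $i\ne j$ this is momentum conservation, and for $i=j$ it follows from
\[
\|X_{k,p}\FS\|^2=\sum_{q\in L_k}K_k(p,q)^2=\|X_{k,p}^*\FS\|^2 .
\]
The shift $Y_j^*$ also has zero expectation, and $\gamma_{ji}$ is a single operator $c^\sharp$ times a number of modulus at most $m_{ri}$. Proposition \ref{prop:shift} therefore gives
\[
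\|[Y_i^*,Y_j]^*a_j\Psi\|+\|Y_j^*\gamma_{ji}\Psi\|\lesssim m_{ri}m_{rj}\Theta .
\]
Put $f_i=\|a_i\Psi\|$. By \eqref{eq:m} we have $e_rm_{ri}\le2g_{r-i}$ and $m_{rj}\le2g_{r-j}/e_j$. Hence
\begin{equation}\label{eq:R1}
|\langle\Psi,\cR_1\Psi\rangle|\lesssim\Theta\sum_re_r\sum_{i,j\not\sim r}m_{ri}m_{rj}f_i\le4\Theta\,\|g*f\|_2\,\|G\|_2,\qquad G_r:=\sum_{j\not\sim r}\frac{g_{r-j}}{e_j},
\end{equation}
with convolution and norms taken on $\Z$.

The elementary bound $\sum_r(1+|r-i|)^{-2}(1+|r-j|)^{-2}\le C(1+|i-j|)^{-1}$ and \eqref{eq:hardy} show that
\begin{equation}\label{eq:conv}
\|g*\varphi\|_2^2\lesssim\kappa^2\sum_pe_p\varphi_p^2\qquad\text{for all }\varphi\ge0 .
\end{equation}
In particular $\|g*f\|_2\lesssim\kappa\sqrt t$. By \eqref{eq:conv} with $\varphi_j=1_A(j)/e_j$, the terms of $G$ with $j\in A$ contribute $\lesssim\kappa\sqrt{k_F}$ to $\|G\|_2$. Terms with $j\notin A$ occur only for $r\in B_F$, and their sum is at most $C\kappa\sum_{j\notin A}|j|^{-4}\le C\kappa/k_F$. They contribute at most $C\kappa\sqrt N/k_F\le C\kappa\sqrt{k_F}$. Thus \eqref{eq:R1} is $\lesssim\kappa^2\sqrt{k_Ft}\,\Theta$, as claimed.
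\end{pf}

\subsection{The Exchange Energy}

\begin{prop}\label{prop:R2}
We have $\Eex-\langle\Psi,\cR_2\Psi\rangle\lesssim\kappa^2k_Ft+\kappa^3k_F^3$.
\end{prop}

\begin{pf}
Given $r$ and $i,j\not\sim r$, put $s=i+j-r$. If $r\notin B_F$, then $\gamma_{ij}=[c_i^*,Y_j]=-\theta_{ij}c_s^*$, where $\theta_{ij}$ is the coefficient of $c_s^*c_i$ in $Y_j$. If $r\in B_F$, then $\gamma_{ij}=[c_i,Y_j]=\theta_{ij}c_s$, where $\theta_{ij}$ is the coefficient of $c_i^*c_s$ in $Y_j$. In both cases $0\le\theta_{ij}\le m_{rj}$ and
\[
\gamma_{ji}^*\gamma_{ij}=\theta_{ij}\theta_{ji}\cdot\begin{cases}1-n_s&s\sim r,\\ n_s&s\not\sim r.\end{cases}
\]
Let $\Gamma$ be the set of all $(r,s,i,j)$ with $r+s=i+j$ and $\sigma_r=\sigma_s=-\sigma_i=-\sigma_j$. Then
\begin{equation}\label{eq:R2}
\cR_2\ge\sum_\Gamma e_r\theta_{ij}\theta_{ji}-\sum_re_r\sum_{i,j\not\sim r}m_{ri}m_{rj}\,n_{i+j-r}.
\end{equation}
By $2m_{ri}m_{rj}\le m_{ri}^2+m_{rj}^2$ and \eqref{eq:chi}, the subtracted operator is at most
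\[
\sum_re_r\sum_{i\not\sim r}m_{ri}^2\,\cN=2\sum_kg_k^2\chi_k\,\cN\lesssim\kappa^2k_FT .
\]

We turn to the constant in \eqref{eq:R2} and write $\Delta=e_r+e_s+e_i+e_j$. On $\Gamma$, the monomial that defines $\theta_{ij}$ moves a fermion out of $B_F$. If $Y_j=X_{k,p}$, this monomial is therefore some $b_{-k,-q}^*$, and $\theta_{ij}=K_k(p,q)$. Here $k=\pm(r-j)$, $2\lambda_{k,p}=e_r+e_j$ and $2\lambda_{k,q}=e_s+e_i$. So \eqref{eq:entries} gives $\theta_{ij}\ge2w_{r-j}/\Delta$, and
\begin{equation}\label{eq:screened}
\sum_\Gamma e_r\theta_{ij}\theta_{ji}\ge\sum_\Gamma\frac{4e_r\,w_{r-i}w_{r-j}}{\Delta^2}=\sum_\Gamma\frac{w_{r-i}w_{r-j}}{\Delta}.
\end{equation}
The equality holds because $\Gamma$, $\Delta$ and $w_{r-i}w_{r-j}$ are invariant under each of $r\leftrightarrow s$, $i\leftrightarrow j$ and $(r,s)\leftrightarrow(i,j)$. This allows us to replace $4e_r$ by $\Delta$.

The half of $\Gamma$ with $\sigma_r=1$ is parametrized by $(r,s,i,j)=(p,-q,p-k,k-q)$ with $k\in\Zs$ and $p,q\in L_k$. In these variables $r-i=k$, $r-j=p+q-k$ and $\Delta=2(\lambda_{k,p}+\lambda_{k,q})$. Hence $\Eex=\sum_\Gamma g_{r-i}g_{r-j}/\Delta$. Using $0\le w\le g$ and the symmetry $i\leftrightarrow j$, we see that $\Eex$ exceeds the right-hand side of \eqref{eq:screened} by at most
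\[
2\sum_\Gamma\frac{(g_{r-i}-w_{r-i})\,g_{r-j}}{\Delta}\le2\sum_k(g_k-w_k)\sum_{p\in L_k}\frac1{\lambda_{k,p}}\sum_{q\in L_k}g_{p+q-k}\lesssim\kappa^3k_F^3 .
\]
The last step uses \eqref{eq:chi} and the fact that the sum of $g$ over at most $N$ points is at most $C\kappa k_F$.
\end{pf}

Theorem \ref{thm:R} is the sum of Propositions \ref{prop:R1} and \ref{prop:R2}.

\section{Estimation of \texorpdfstring{$\cQ$}{Q} and Conclusion}\label{sec:Q}

The last term of the factorization obeys the following bound.

\begin{thm}\label{thm:Q}
On $\cD_N$ we have $-\cQ\lesssim(\kappa k_F^{1/2}+\kappa^2k_F)\,T$.
\end{thm}

We begin by normal ordering. For fixed $k$ write $p'=p-\sigma_pk$. Then $D_k=\sum_{p:\,p'\sim p}\sigma_pa_{p'}^*a_p$, and $[a_{p'},D_k]=\sigma_pa_p$ whenever $p'\sim p$. Consequently
\begin{equation}\label{eq:W}
D_k^*D_k=W_k+\sum_{p:\,p'\sim p}n_p,\qquad W_k:=\sum_{p:\,p'\sim p}\sigma_p\,a_p^*D_ka_{p'} .
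\end{equation}
Also $\sum_{p\in L_k}(n_p+n_{p-k})=\sum_{p:\,p'\not\sim p}n_p$, and $2\lambda_{k,p}K_k(p,p)\le g_k$ by \eqref{eq:entries}. It follows that
\begin{equation}\label{eq:Qsplit}
\cQ\ge\cQ_1+\cQ_2-\sum_k(g_k-w_k)\,\cN,\qquad\cQ_1=\sum_kw_kW_k,\qquad\cQ_2=\sum_{p,k}g_k\,\sigma_p\sigma_{p'}\,n_p .
\end{equation}

\subsection{The Interaction Between Excitations}

\begin{prop}\label{prop:Q1}
On $\cD_N$ we have $-\cQ_1\lesssim\kappa k_F^{1/2}\,T$.
\end{prop}

\begin{pf}
Both sides commute with $\cN$ and annihilate $\FS$. It is thus enough to consider a normalized $\Psi\in\cD_N$ with $\cN\Psi=n\Psi$ and $n>0$. Put $t=\langle\Psi,T\Psi\rangle>0$ and $f_p=\|a_p\Psi\|$. From \eqref{eq:W} and $\|D_k\Phi\|\le\|\cN\Phi\|$ we get the two bounds
\[
-\langle\Psi,W_k\Psi\rangle\le n,\qquad|\langle\Psi,W_k\Psi\rangle|\le n\sum_qf_qf_{q-k}.
\]
Use the first for $|k|\le R$ and the second for $|k|>R$. Since $0\le w_k\le C\kappa(1+|k|)^{-2}$, the Hardy inequality \eqref{eq:hardy} gives
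\[
-\langle\Psi,\cQ_1\Psi\rangle\le C\kappa n\Bigl(R+\frac1R\sum_{p,q}\frac{f_pf_q}{1+|p-q|}\Bigr)\lesssim\kappa n\Bigl(R+\frac tR\Bigr).
\]
Choose $R=\sqrt t$, and note that $n\lesssim\sqrt{k_Ft}$ by \eqref{eq:N2}.
\end{pf}

\subsection{The Exchange Self-Energy}

Let $\Sigma_p=\sum_{q\in B_F}g_{p-q}$. Up to a small error, $\Sigma_p$ is larger inside the Fermi ball than outside. This is the only point at which we use the monotonicity of $\hat V$.

\begin{prop}\label{prop:sigma}
There is $\mu\in\mathbb{R}$ such that $\sigma_p(\Sigma_p-\mu)\le C\kappa\log k_F$ for all $p\in\Z$.
\end{prop}

The proof is in Appendix \ref{app:sigma}.

\medskip
\begin{pf}[Proof of Theorem \ref{thm:Q}]
Since $g$ is even, $\sum_kg_k\sigma_{p'}=\sum_kg_k-2\Sigma_p$. On $\cD_N$ we have $\sum_p\sigma_pn_p=0$, so we may replace the constant $\sum_kg_k$ by $2\mu$. This gives
\[
-\cQ_2=2\sum_p\sigma_p(\Sigma_p-\mu)\,n_p\lesssim\kappa\,\cN .
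\]
Insert this bound, Proposition \ref{prop:Q1} and \eqref{eq:chi} in \eqref{eq:Qsplit}, and use $\cN\le2T$.
\end{pf}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:conclusion}

Put $\delta=\kappa k_F^{1/2}=k_F^{1/2-\beta}\le1$ and $E_*=\kappa^2k_F^3=k_F^{3-2\beta}$. We first record the size of $\Ebos$, without any restriction on the support of $\hat V$.

\begin{prop}\label{prop:Ebos}
Under Assumption \ref{ass} we have $0\le-\Ebos\lesssim E_*$.
\end{prop}

\begin{pf}
The set $L_k$ has at most $N$ points and lies in the shell $k_F<|p|\le k_F+|k|$. Hence $|L_k|\le Ck_F^2\min\{|k|,k_F\}$. We also have $0\le-F(x)\le x^2/2$ for $x\ge0$, $\chi_k(\omega)\le\chi_k\lesssim k_F$ and $\int_0^\infty\chi_k(\omega)\,d\omega=\frac\pi2|L_k|$. Therefore
\[
0\le-\Ebos\le\sum_kg_k^2\chi_k|L_k|\lesssim\kappa^2k_F^3\sum_{k\in\Zs}\frac{\min\{|k|,k_F\}}{|k|^4}\le CE_*\log k_F .
\]
\end{pf}

\noindent\emph{The operator bound.} Let $\hat V$ have finite support and let $\Psi\in\cD_N$ be normalized. Drop the squares in Theorem \ref{thm:fact} and apply Theorems \ref{thm:R} and \ref{thm:Q}. With $t=\langle\Psi,\Hk'\Psi\rangle$ we find
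\[
\EFS+\Ebos+\Eex-\langle\Psi,H_N\Psi\rangle\lesssim(\delta+\delta^2)\,t+\delta\sqrt{E_*t}+\kappa E_*\le3\delta\,(t+E_*).
\]
For general $V$, apply this to $\hat V_k1_{\{|k|\le R\}}$, which satisfies Assumption \ref{ass} with the same $C_V$, and let $R\to\infty$. The numbers $\EFS$ and $\langle\Psi,H_N\Psi\rangle$ involve only finitely many $\hat V_k$. The sums $\Ebos$ and $\Eex$ converge monotonically. The first limit is finite by Proposition \ref{prop:Ebos}, and the inequality then shows that the second is finite too. This proves \eqref{eq:main} on $\cD_N$. It extends to $D(H_N)$ because $\cD_N$ is a core for $\Hk$, and the interaction is $\Hk$-bounded since $V\in L^2(\mathbb{T}^3)$.

\medskip
\noindent\emph{The kinetic energy bound.} As in \cite{CHN}, we apply \eqref{eq:main} to the potential $2V$. Marking the corresponding quantities with a tilde, we have $\tilde E_{\mathrm{corr,ex}}\ge0$, and so
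\[
2(H_N-\EFS)-\Hk'=\tilde H_N-\tilde E_{\mathrm{FS}}\ge\tilde E_{\mathrm{corr,bos}}-C_{V,\epsilon'}k_F^{\epsilon'}\delta\,(\Hk'+E_*).
\]
Fix $0<\epsilon'<\beta-\frac12$. For large $k_F$ the factor $C_{V,\epsilon'}k_F^{\epsilon'}\delta$ is at most $\frac12$. A normalized $\Psi$ with $\langle\Psi,H_N\Psi\rangle\le\EFS$ then satisfies
\[
\langle\Psi,\Hk'\Psi\rangle\le E_*-2\tilde E_{\mathrm{corr,bos}}\lesssim E_*
\]
by Proposition \ref{prop:Ebos}. This is \eqref{eq:apriori}.\hfill$\square$

\appendix
\section{Appendix}

\subsection{The Hardy Inequality}\label{app:hardy}

We use the classical fact that for $n\ge1$ the equation $x^2+y^2=n$ has at most $C_\epsilon n^\epsilon$ integer solutions, for every $\epsilon>0$ \cite[Chapter XVIII]{HW}.

\medskip
\begin{pf}[Proof of Lemma \ref{lem:hardy}]
Group the points $q\in A$ by $n=|q|^2$ and by the third coordinate $z=q_3$. Each group has $\lesssim1$ elements, and $|p-q|\ge|p_3-z|$. Hence, uniformly in $p\in\Z$,
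\begin{equation}\label{eq:slice}
\sum_{q\in A}\frac1{e_q(1+|p-q|)}\lesssim\sum_{0\le n\le4k_F^2}\frac1{|n-\zeta|}\sum_{|z|\le2k_F}\frac1{1+|p_3-z|}\le C(\log k_F)^2\lesssim1 .
\end{equation}
Taking $p=0$ gives $\sum_Ae_q^{-1}\lesssim k_F$.

For \eqref{eq:hardy} we use the Schur test with the weight $v_q=e_q^{-1}(k_F+|q|)^{-1/2}$. Since $2f_pf_q\le f_p^2v_q/v_p+f_q^2v_p/v_q$, it suffices to show that
\[
\sum_q\frac{v_q}{1+|p-q|}\lesssim e_pv_p=P^{-1/2},\qquad P:=k_F+|p| .
\]
Consider first the terms with $q\in A$. If $|p|\le4k_F$, their sum is $\lesssim k_F^{-1/2}$ by \eqref{eq:slice}. If $|p|>4k_F$, then $|p-q|\ge|p|/2$, and their sum is $\lesssim k_F^{1/2}/|p|$. Both bounds are at most $CP^{-1/2}$.

For $q\notin A$ we have $v_q\le C(k_F+|q|)^{-5/2}$. If $|p-q|<P/2$, then $k_F+|q|\ge P/2$, so these terms contribute at most $CP^{-5/2}P^2$. Otherwise $5|p-q|\ge P+|q|$, and these terms contribute at most $C\sum_q(1+|q|)^{-5/2}(P+|q|)^{-1}\le CP^{-1/2}$.
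\end{pf}

\subsection{The One-Body Kernel}\label{app:kernel}

We compute the square root of a rank one perturbation from its resolvent, as is done in \cite{CHNa}.

\medskip
\begin{pf}[Proof of Proposition \ref{prop:kernel}]
We drop the index $k$. The first identity in \eqref{eq:riccati} is immediate from \eqref{eq:kernel}. It implies $Mh\eta=w(1+2g\chi)\one=g\one$. As $M$ is symmetric, it follows that
\[
2\langle\eta,h\eta\rangle=2w\langle h^{-1}\one,Mh\eta\rangle=2wg\chi=g-w .
\]

Let $u=h^{1/2}\one$ and $E=(h^2+2g|u\rangle\langle u|)^{1/2}$, so that $2K=h^{-1/2}(E-h)h^{-1/2}$. The identity $a=\frac2\pi\int_0^\infty(1-\omega^2(a^2+\omega^2)^{-1})\,d\omega$ for $a>0$ and the Sherman--Morrison formula give
\begin{align*}
E-h&=\frac2\pi\int_0^\infty\omega^2\bigl((h^2+\omega^2)^{-1}-(E^2+\omega^2)^{-1}\bigr)\,d\omega\\
&=\frac2\pi\int_0^\infty\frac{2g\,\omega^2}{1+2g\chi(\omega)}\,(h^2+\omega^2)^{-1}|u\rangle\langle u|(h^2+\omega^2)^{-1}\,d\omega .
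\end{align*}
In other words,
\begin{equation}\label{eq:Kint}
K(p,q)=\frac2\pi\int_0^\infty\frac{g}{1+2g\chi(\omega)}\,\frac{\omega^2}{(\lambda_p^2+\omega^2)(\lambda_q^2+\omega^2)}\,d\omega .
\end{equation}
The first fraction in the integrand lies between $w$ and $g$. The second has integral $\frac\pi2(\lambda_p+\lambda_q)^{-1}$. This proves the bounds on $K$, and these imply
\[
0\le\eta(p)=w\Bigl(\frac1{\lambda_p}+2\sum_q\frac{K(p,q)}{\lambda_q}\Bigr)\le\frac{w(1+2g\chi)}{\lambda_p}=\frac g{\lambda_p}.
\]
Finally, \eqref{eq:Kint} and an integration by parts yield
\[
2\operatorname{tr}(hK)=-\frac1\pi\int_0^\infty\omega\,\frac{2g\chi'(\omega)}{1+2g\chi(\omega)}\,d\omega=\frac1\pi\int_0^\infty\log\bigl(1+2g\chi(\omega)\bigr)\,d\omega .
\]
Subtracting $g|L_k|=\frac1\pi\int_0^\infty2g\chi(\omega)\,d\omega$ gives \eqref{eq:trace}.
\end{pf}

\subsection{Proof of Proposition \ref{prop:sigma}}\label{app:sigma}

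Following \cite{CHN}, we decompose $g$ into indicator functions of balls and compare lattice point counts with volumes. We measure the counting error by the smaller of the two radii involved, which makes a truncation of $g$ unnecessary.

If a compact convex set lies in a ball of radius $R$, then its number of lattice points differs from its volume by at most $3(2R+1)^2$. To see this, replace the sum over each coordinate by an integral, one coordinate at a time. On every line that meets the set, the error is at most $1$.

\medskip
\begin{pf}
By Assumption \ref{ass} we can write $g_k=\sum_R\nu_R1_{\{|k|\le R\}}$ for $k\ne0$, with finitely many radii $R\ge1$ and weights $\nu_R\ge0$ satisfying $\sum_{R\ge\xi}\nu_R\le C\kappa\min\{1,\xi^{-2}\}$ for $\xi>0$. (Take as radii the values of $|k|$ on the support of $g$.)

Let $\Omega_R(d)$ be the volume of the intersection of two balls with radii $R$ and $k_F$ whose centers are at distance $d$. This intersection is convex and lies in a ball of radius $\min\{R,k_F\}\ge1$. Omitting the point $q=p$ changes a count by at most $1$. Hence
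\begin{align*}
\Bigl|\Sigma_p-\sum_R\nu_R\Omega_R(|p|)\Bigr|&\le C\sum_R\nu_R\min\{R,k_F\}^2\\
&=C\int_0^{k_F}2\xi\sum_{R\ge\xi}\nu_R\,d\xi\le C\kappa\log k_F .
\end{align*}
Since $\Omega_R$ is non-increasing, $\sigma_p(\Omega_R(|p|)-\Omega_R(k_F))\le0$ for all $p$. The claim follows with $\mu=\sum_R\nu_R\Omega_R(k_F)$.
\end{pf}

\end{document}
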